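# A rank-based policy for Woodroofe's one-armed bandit: uniform minimax rates and sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldenshluger and Zeevi studied Woodroofe's one-armed bandit under a margin condition with exponent α, with the unknown arm optimal with probability at least a fixed p. They needed different policies for different α and left open whether one policy suffices. We give such a policy. It is an upper confidence rule in which time is replaced by the rank of the current covariate, and it uses only the noise level. We determine the minimax regret and inferior sampling rate up to constants, uniformly in the horizon n and in p, including p = 0. For α = 1 we also find the exact leading constants and show that the same policy attains them.

## 1. The problem and previous results

Covariates $X_1,X_2,\dots$ are i.i.d. with law $P$. After seeing $X_t$, a policy chooses $A_t\in\{0,1\}$. If $A_t=0$, the reward is zero. If $A_t=1$ (a *pull*), the policy receives and observes
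$$Y_t=X_t-\theta+\varepsilon_t .$$
The $\varepsilon_t$ are i.i.d. $N(0,\sigma^2)$ and independent of the covariates. The value of $\sigma$ is known and $\theta\in\mathbb R$ is unknown. Put
$$G(x)=P[x,\infty),\qquad N_t=\sum_{s\le t}A_s,\qquad L_n^r=\mathbb E\sum_{t\le n}|X_t-\theta|^r\,\mathbf 1\{A_t\ne\mathbf 1\{X_t\ge\theta\}\}.$$
Then $R_n=L_n^1$ is the regret and $S_n=L_n^0$ is the inferior sampling rate, the expected number of mistakes.

Fix $C>0$, $x_0\in(0,1/2)$ and $\mu\ge2$. Let $\mathcal P(\alpha,p)$ consist of the instances $(\theta,P)$ with
$$P\{|X-\theta|\le u\}\le Cu^\alpha\quad(0<u\le x_0),\qquad G(\theta)\ge p .$$
For $\alpha=\infty$ the first condition means $P\{|X-\theta|\le x_0\}=0$. For the regret we also require $\mathbb E|X-\theta|\le\mu$. The normalizations $x_0<1/2$ and $\mu\ge 2$ are used only in lower bounds.

These are the classes of Goldenshluger and Zeevi [1], who also assume $G(\theta)<1$ and $p>Cx_0^\alpha$. Our upper bounds need neither assumption. Our lower bounds over these classes use only instances with $G(\theta)<1$.

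**Known results in this model.** Woodroofe [2] and Sarkar [3] proved that the myopic rule is asymptotically optimal in a discounted Bayesian setting, under support conditions on the prior and the covariates. In the minimax setting, [1] gives the following orders of $L_n^r$ for fixed $p$. Here $\beta=\alpha+r$.

| | $\beta<2$ | $\beta=2$ | $\beta>2$ |
|---|---|---|---|
| Nearly myopic policy | $n^{1-\beta/2}(\log n)^{\beta/2}$ | $\log^2n$ | $1$ |
| Forced sampling, tuned to $x_0$ | $n^{1-\beta/2}$ | $\log n$ | $\log n$ |
| Lower bound | $n^{1-\beta/2}$ | $\log n$, for threshold policies | – |

Remark 4(3) of [1] leaves open whether one policy can have the advantages of both. In the proof of the lower bound for $\beta=2$ in [1], the covariate law moves with $\theta$, and the information that the covariates carry about $\theta$ is not counted. We do not rely on that result.

**Later results for linear contextual bandits.**

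- For $\alpha=1$, the optimal order $\log n$ of the regret was obtained by Goldenshluger and Zeevi [4] with forced sampling, and by Song and Zhou [5] with a truncated optimistic rule. Both policies require tuning, and neither paper identifies the leading constant.
- Standard optimistic rules have bounded regret for $\alpha>1$ and regret $O(\log^2n)$ for $\alpha=1$ [6]. The extra logarithm is real for LinUCB [5].
- For bounded instances, the general bound in [6] gives regret $n^{1/(\alpha+2)}$ up to logarithmic factors, with no assumption on $p$.
- The greedy rule adapts to the margin under a covariate diversity condition [7]. That condition fails in the presence of an intercept, and here the greedy rule can have linear regret. For example, if $X=\pm1$ and $\theta=0$, its first estimate exceeds 1 with positive probability, and it then never pulls again.

## 2. The policy and the new results

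Let $\log_+=\max(\log,0)$ and
$$\ell(y)=\log_+y+4\log(1+\log_+y),\qquad b(k,m)=\sqrt{2\ell(m/k)/k}.$$
Let $\hat\theta_k$ be the average of $X_s-Y_s$ over the first $k$ pulls. The *rank* of $x$ at time $t$ is
$$\rho_t(x)=1+\#\{s<t:X_s\ge x\}.$$

> **Rank policy.** Pull at time 1. At time $t\ge2$, with $k=N_{t-1}$, pull if and only if
> $$X_t\ \ge\ \hat\theta_k-\sigma\, b\big(k,\rho_t(X_t)\big).$$

Confidence levels of the form $\log(n/k)$ are due to Lai [8] and underlie the MOSS policy [9]. Iterated-logarithm corrections appear in [8, 10]. The new ingredient is the rank. The policy explores at $x$ only to the extent that covariates at least as large as $x$ outnumber the pulls made so far.

For $0<\alpha<\infty$, put $z=np^{1+2/\alpha}$ and
$$
\Psi_\alpha^r(n,p)=\begin{cases}
n^{(2-r)/(\alpha+2)}, & z\le1,\\
n\,(np)^{-(\alpha+r)/2}, & z>1,\ \alpha+r<2,\\
p^{-1}\log(ez), & z>1,\ \alpha+r=2,\\
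p^{-(2-r)/\alpha}, & z>1,\ \alpha+r>2 .
\end{cases}
$$
The formulas agree at $z=1$. Put also $\Psi_\infty^r(n,p)=\log(e+\min\{n,1/p\})$.

**Theorem 1 (uniform minimax rates).** Let $\alpha\in(0,\infty]$, $r\in\{0,1\}$ and $\bar p<1$. There are $c,K>0$, depending only on $\alpha,C,x_0,\mu,\sigma,\bar p$, such that for all $n\ge1$ and $p\in[0,\bar p]$,
$$c\,\Psi_\alpha^r(n,p)\le\inf_{\text{policies}}\ \sup_{\mathcal P(\alpha,p)}L_n^r\le\sup_{\mathcal P(\alpha,p)}L_n^r(\mathrm{rank})\le K\,\Psi_\alpha^r(n,p).$$

**Theorem 2 (sharp constants).** Fix $p\in(0,1)$. As $n\to\infty$,
$$\frac{C\sigma^2}{4p}(\log n-2\log\log n)-O(1)\le\inf_{\text{policies}}\sup_{\mathcal P(1,p)}R_n\le\sup_{\mathcal P(1,p)}R_n(\mathrm{rank})\le\frac{C\sigma^2}{4p}\log n+O(1),$$
and
$$\inf_{\text{policies}}\sup_{\mathcal P(1,p)}S_n\ \sim\ \sup_{\mathcal P(1,p)}S_n(\mathrm{rank})\ \sim\ C\sigma\sqrt{\frac{2n}{\pi p}} .$$

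**Theorem 3 (a fixed covariate law).** Let $P$ have a finite mean.

(a) Suppose that $G(\theta)>0$ and that near $\theta$ the law $P$ has a density $f$, continuous at $\theta$. Then
$$\frac{R_n(\mathrm{rank})}{\log n}\to\frac{\sigma^2f(\theta)}{2G(\theta)}.$$
This is the local minimax constant:
$$\lim_{h\downarrow0}\liminf_n\inf_{\text{policies}}\sup_{|\theta'-\theta|\le h}\frac{R_n(\theta')}{\log n}=\lim_{h\downarrow0}\limsup_n\sup_{|\theta'-\theta|\le h}\frac{R_n(\mathrm{rank};\theta')}{\log n}=\frac{\sigma^2f(\theta)}{2G(\theta)}.$$

(b) Suppose that $\Delta=\theta-\sup\operatorname{supp}P>0$. Then $R_n(\mathrm{rank})/\log n\to2\sigma^2/\Delta$. Every policy with $R_n(\theta')\le n^{o(1)}$ for Lebesgue-almost every $\theta'$ has $\liminf R_n(\theta)/\log n\ge2\sigma^2/\Delta$.

All minimax lower bounds hold for arbitrary randomized policies that know $n$, $P$ and the class.

For fixed $p>0$, Theorem 1 answers the question in [1] for both criteria at once. To my knowledge, the joint rates in $(n,p)$ and the minimax constants in Theorem 2 are also new. For example, the bounded regret for $1<\alpha<\infty$ has exact order $p^{-1/\alpha}$, and the assumption $G(\theta)\ge p$ helps only when $p$ exceeds $n^{-\alpha/(\alpha+2)}$.

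Theorem 3(a) is a frequentist counterpart of the Bayesian results [2, 3]. The lower bound in Theorem 3(b) is the classical argument of Lai and Robbins [11]. The point of Theorem 3 is that the same untuned policy attains both constants. We do not determine sharp minimax constants for $\alpha\ne1$.

**Notation for the proofs.** For any policy, we may generate the value of $X_s-Y_s$ at the $k$th pull as $\theta+\sigma\xi_k$, where the $\xi_k$ are i.i.d. standard normal and independent of the covariates. Put $Z_k=(\xi_1+\dots+\xi_k)/k$.

Let $a_t(x)$ be the action that the policy would take if $X_t=x$, and let
$$e_t(x)=\mathbb P\big(a_t(x)\ne\mathbf 1\{x\ge\theta\}\big).$$
Since $X_t$ is independent of the past,
$$L_n^r=\sum_{t\le n}\int|x-\theta|^re_t(x)\,P(dx).\tag{1}$$

The rank policy is equivariant under translation and scaling. **In all upper bounds we take $\theta=0$ and $\sigma=1$, and write $q=G(0)$.** Then $\hat\theta_k=Z_k$. Constants $c,K>0$ may change from line to line.

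## 3. Estimates for an arbitrary covariate law

All constants in this section are absolute. We use the standard maximal inequalities, for $s,a,x>0$,
$$\mathbb P\Big(\max_{k\le s}kZ_k\ge a\Big)\le e^{-a^2/(2s)},\qquad\mathbb P(\exists k\ge s:Z_k\ge x)\le e^{-sx^2/2},\tag{2}$$
and the same bounds for $-Z_k$. We also use two Chernoff bounds. A binomial variable with mean at least $\lambda$ is below $\lambda/2$ with probability at most $e^{-\lambda/8}$. One with mean at most $\lambda$ exceeds $2\lambda$ with probability at most $e^{-\lambda/3}$.

Note that $\ell\le5\log_+$, that $b(k,m)$ is nondecreasing in $m$, and that $b(k,m)=0$ for $k\ge m$. Put
$$w(y)=\frac1{(1+y)\log^3(e+y)} .$$
This function is decreasing and integrable, so $\sum_{t\ge1}w(at)\le K/a$ for $a>0$. For fixed $c>0$, both $w(cy)$ and $e^{-cy}$ are $O(w(y))$.

For $x>0$ define, as a function of the noise alone,
$$M(x)=\min\{m\in\{1,2,\dots\}:Z_k\le x+b(k,m)\text{ for all }k\ge1\}.$$

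**Lemma 1.** For integers $m\ge1$, $\mathbb P(M(x)>m)\le Kw(mx^2)$. Hence $\mathbb E[M(x)-1]\le K/x^2$.

*Proof.* We use peeling, as in [9, 10]. Let $y=mx^2$. If $M(x)>m$, then $Z_k>x+b(k,m)$ for some $k$. By (2), the indices $k\ge m$ contribute probability at most $e^{-y/2}$.

For $j\ge0$ put
$$k_j=me^{-\sqrt j},\qquad d_j=\sqrt{j+1}-\sqrt j,\qquad\ell_j=\sqrt j+4\log(1+\sqrt j).$$
Then $d_j\le1$ and $d_j\ell_j\le5/2$, so $e^{-d_j}\ell_j\ge\ell_j-5/2$. A violation at $k\in[k_{j+1},k_j)$ implies $kZ_k\ge k_{j+1}x+\sqrt{2k_{j+1}\ell_j}$. By (2), the probability of a violation in this block is at most
$$\exp\Big(-\tfrac12e^{-2d_j}k_jx^2-e^{-d_j}\ell_j\Big)\le K\frac{e^{-\sqrt j}}{(1+\sqrt j)^4}\exp\big(-cye^{-\sqrt j}\big).$$
There are $2i+1$ values of $j$ with $i\le\sqrt j<i+1$. So the sum over all blocks is at most
$$K\sum_{i\ge0}(1+i)^{-3}e^{-i}\exp(-cye^{-i}).$$
We may assume $y\ge e$, since otherwise the claim is trivial. The terms with $i<\frac12\log y$ sum to at most $Ke^{-c\sqrt y}$. The others sum to at most $K/(y\log^3y)$, because $\sum_iye^{-i}\exp(-cye^{-i})$ is bounded uniformly in $y$. This proves the tail bound. Summing over $m$ bounds the mean. ∎

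Write $X_t=Q(U_t)$, where the $U_t$ are i.i.d. uniform on $(0,1)$ and $Q(u)=\sup\{x:G(x)\ge u\}$. Then $Q$ is nonincreasing, and $X_t\ge x$ if and only if $U_t\le G(x)$. This representation allows atoms.

**Lemma 2 (recovery).** Let $x>0$ and $g=G(x)>0$. There is a time $\tau=\tau(x)$ which, given the noise, is a stopping time for $(U_t)$, and which has the following properties.

1. For $t>\tau$ we have $a_t(x')=1$ for all $x'\ge x$.
2. $\mathbb E\tau\le K/(gx^2)$.
3. If $x\le1$, then $\mathbb P(\tau\ge t/2)+\mathbb P(N_{t-1}<gt/8)\le Kw(gtx^2)$ for all $t\ge1$.

*Proof.* Let $M=M(x)$. If $M=1$, then $Z_k\le x$ for all $k$, and we set $\tau=0$. Otherwise, wait until $M$ of the $U_t$ have fallen in $(0,g/2]$. Then wait until $M$ further values have fallen in $(g/2,g]$. Let $\tau$ be the time at which the second stage ends.

Each of the $M$ covariates counted in the second stage is at least $x$ and has rank at least $M$. By the definition of $M$, it is pulled. Thus $N_\tau\ge M$. Since $Z_k\le x$ for all $k\ge M$, property 1 follows.

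Given the noise, and if $M\ge2$, the time $\tau$ is a sum of $2M$ independent geometric variables with success probability $g/2$. Its conditional mean is $4M/g\le8(M-1)/g$. Lemma 1 gives property 2.

For property 3 we may assume $gt\ge64$. By Lemma 1, $\mathbb P(M>gt/32)\le Kw(gtx^2)$. If $M\le gt/32$, then $\tau\ge t/2$ requires fewer than $gt/16$ successes in at least $t/4$ trials of success probability $g/2$. This has conditional probability at most $e^{-gt/64}$.

Finally, if $\tau<t/2$, every $s\in[t/2,t)$ with $X_s\ge x$ is a pull. The number of such $s$ is below $gt/8$ with probability at most $e^{-gt/32}$. Since $x\le1$, both exponentials are at most $Kw(gtx^2)$. ∎

**Lemma 3 (near the boundary).** Suppose $q>0$, $0<\delta\le1$ and $P\{|X|\le\delta\}\le q/2$. Then $e_t(x)\le Kw(qtx^2)$ for $|x|\le\delta$.

*Proof.* The case $x=0$ is trivial. Let $0<u\le\delta$, so that $G(u)\ge q/2$ and $G(-u)\le3q/2$. For $x=u$, apply Lemma 2.

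For $x=-u$ we may assume $qtu^2\ge128\,\ell(64)$. By Lemma 2 and the Chernoff bound, outside an event of probability $Kw(qtu^2)$ we have
$$N_{t-1}\ge qt/16,\qquad\rho_t(-u)\le4qt .$$
The bonus is then at most $\sqrt{32\ell(64)/(qt)}\le u/2$. So $a_t(-u)=1$ requires $Z_k\le-u/2$ for some $k\ge qt/16$. By (2), this has probability at most $e^{-qtu^2/128}$. ∎

**Lemma 4 (away from the boundary).** For $u>0$, let $F_n(u)$ be the expected number of mistakes at times $2\le t\le n$ with $u<|X_t|\le2u$. Then
$$F_n(u)\le Ku^{-2}\log\big(e+nu^2G(-2u)\big).\tag{3}$$
If $0<\delta\le u$ and $G(\delta)>0$, then also
$$F_n(u)\le Ku^{-2}\log\Big(e+\frac{u^2G(-2u)}{\delta^2G(\delta)}\Big).\tag{4}$$

*Proof.* There are no mistakes with $X_t>u$ if $G(u)=0$. Otherwise they all occur by time $\tau(u)$. By Wald's identity, applied given the noise, their expected number is at most $G(u)\mathbb E\tau(u)\le K/u^2$.

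A mistake with $-2u\le X_t<-u$ is a pull, and different pulls have different values of $k=N_{t-1}\ge1$. At most $u^{-2}$ of them have $k<u^{-2}$. The expected number with $Z_k\le-u/2$ is at most $\sum_{k\ge1}e^{-ku^2/8}\le8/u^2$. Each remaining one has $b(k,\rho_t(X_t))\ge u/2$, and hence
$$k\le40u^{-2}\log_+\big(\rho_t(X_t)/k\big).$$
Let $B_t=\#\{s\le t:X_s\ge-2u\}$ and
$$V=\max\{B_t/N_{t-1}:t\le n,\ N_{t-1}\ge u^{-2}\},$$
with $\max\emptyset=0$. Since $\rho_t(X_t)\le B_t$ for these pulls, their number is at most $40u^{-2}\log_+V$. Now $V\le u^2B_n$, and Jensen's inequality gives (3).

For (4), let $W_j$ be the waiting time after $\tau(\delta)$ for the $j$th subsequent covariate that is at least $\delta$. It is a sum of $j$ i.i.d. geometric variables of mean $1/G(\delta)$. Put
$$D_1=\sup_t\frac{B_t}{tG(-2u)},\qquad D_2=\sup_j\frac{G(\delta)W_j}{j}.$$
Averages of i.i.d. variables form a reverse martingale. So Doob's inequality gives $\mathbb P(D_i>a)\le1/a$, and hence $\mathbb E\log_+D_i\le1$.

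If $N_{t-1}=k\ge1$, Lemma 2 gives $t\le\tau(\delta)+W_{k+1}\le\tau(\delta)+2kD_2/G(\delta)$. As $u\ge\delta$, it follows that
$$V\le\frac{u^2G(-2u)}{\delta^2G(\delta)}\,D_1\big(\delta^2G(\delta)\tau(\delta)+2D_2\big).$$
Since $\mathbb E[\delta^2G(\delta)\tau(\delta)]\le K$, taking $\mathbb E\log_+$ proves (4). ∎

## 4. The upper bound in Theorem 1

The argument works for all $p\in[0,1]$. The first round costs at most $\max(1,\mu)$. For $\alpha<\infty$, put $\bar C=\max(1,C,x_0^{-\alpha})$. Then $P\{|X|\le u\}\le\bar Cu^\alpha$ for all $u>0$.

**Case $\alpha<\infty$, $z\ge1$.** Let $\delta=(p/(2\bar C))^{1/\alpha}$. Then Lemma 3 applies and $G(\delta)\ge q/2$. Also
$$G(-2u)/G(\delta)\le2+(2u/\delta)^\alpha .$$
By (4), $F_n(2^j\delta)\le K(1+j)4^{-j}\delta^{-2}$ for $j\ge0$. Multiplying by $(2^{j+1}\delta)^r$ and summing gives
$$\sum_{t\le n}\int_{|x|>\delta}|x|^re_t(x)\,P(dx)\le Kp^{-(2-r)/\alpha}.\tag{5}$$
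This holds for every $n$ and every $p>0$. When $z\ge1$, the right side is at most $K\Psi_\alpha^r(n,p)$.

By Lemma 3, the covariates with $|x|\le\delta$ contribute at most
$$K\sum_{j\ge0}u_j^{\alpha+r}\min\Big\{n,\frac1{pu_j^2}\Big\},\qquad u_j=2^{-j}p^{1/\alpha}.$$
The minimum switches at $u_j=(np)^{-1/2}$, that is, at $4^j=z$.

- If $\alpha+r<2$, the terms decay geometrically on both sides of this point. The sum is $O(n(np)^{-(\alpha+r)/2})$.
- If $\alpha+r=2$, there are $O(\log(ez))$ terms equal to $1/p$, followed by a geometric tail.
- If $\alpha+r>2$, the terms decay geometrically from $j=0$. The sum is $O(p^{-(2-r)/\alpha})$.

**Case $\alpha<\infty$, $z<1$.** Let $\delta=n^{-1/(\alpha+2)}$. If $q\ge\delta^\alpha$, apply the previous case with $\delta^\alpha$ in place of $p$, for which $z=1$.

Otherwise $G(-2u)\le Ku^\alpha$ for $u\ge\delta$. Then (3) gives $F_n(2^j\delta)\le K(1+j)4^{-j}\delta^{-2}$. Thus
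$$L_n^r\le n\bar C\delta^{\alpha+r}+K\delta^{r-2}\le Kn^{(2-r)/(\alpha+2)}.$$

**Case $\alpha=\infty$.** Let $\delta=\min(x_0,1)$. There is no mass on $[-\delta,\delta]$, and $G(\delta)\ge p$. By (3), and by (4) if $p>0$,
$$F_n(2^j\delta)\le K4^{-j}\big(j+\log(e+\min\{n,1/p\})\big).$$
Multiply by $(2^{j+1}\delta)^r$ and sum over $j$. ∎

## 5. The lower bound in Theorem 1

In each construction $P$ is fixed and only $\theta$ varies. Any randomization used by the policy is included in the history.

By the chain rule, the Kullback–Leibler divergence between the laws of the history up to time $t$ under $\theta$ and $\theta'$ is $(\theta-\theta')^2\mathbb E_\theta N_t/(2\sigma^2)$. The Bretagnolle–Huber inequality [12, Theorem 14.2] then gives, for every event $E$ determined by that history,
$$\mathbb P_\theta(E)+\mathbb P_{\theta'}(E^c)\ge\tfrac12\exp\Big(-\frac{(\theta-\theta')^2\,\mathbb E_\theta N_t}{2\sigma^2}\Big).\tag{6}$$

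We use parameters $|\theta|\le1/2$ and laws $P$ with three parts:

- mass $p$ at $1$;
- a measure $\nu$ on $[-1/2,1/2]$ of total mass $m\le(1-p)/2$;
- the remaining mass at $-1$.

The atoms at $\pm1$ are farther than $x_0$ from $\theta$. So membership in $\mathcal P(\alpha,p)$ only requires the margin condition for $\nu$.

Fix a policy, and let $L$ be its largest loss $L_n^r$ over the family considered. Each pull at $-1$ costs at least $1/2$, so $\mathbb E_\theta N_t\le(p+m)t+2L$ for $t\le n$. By (6), for $x$ strictly between $\theta$ and $\theta'$ and for $t\le n$,
$$e_t^\theta(x)+e_t^{\theta'}(x)\ge\tfrac12\exp\Big(-\frac{(\theta-\theta')^2\,[(p+m)(t-1)+2L]}{2\sigma^2}\Big).\tag{7}$$

### 5.1 One scale

Let $\alpha<\infty$ and $0<\delta\le1$. Take $\theta=\pm\delta/2$. Let $\nu$ be an atom at 0 of mass $\kappa\delta^\alpha$, where $\kappa=\min\{C2^{-\alpha},(1-\bar p)/2\}$. The margin condition holds. Put
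$$T=\min\Big\{n,\Big\lceil\frac1{\delta^2(p+\delta^\alpha)}\Big\rceil\Big\}.$$
If $L\le\delta^{-2}$, the right side of (7) is at least $c$ for all $t\le T$. Then (1) gives
$$L\ge c\,\delta^{\alpha+r}\min\Big\{n,\frac1{\delta^2(p+\delta^\alpha)}\Big\}.\tag{8}$$
If $L>\delta^{-2}$, then (8) holds trivially with $c\le1$.

We choose $\delta$ as follows.

- If $z\le1$, take $\delta=n^{-1/(\alpha+2)}$.
- If $z>1$ and $\alpha+r<2$, take $\delta=(np)^{-1/2}$, which is at most $p^{1/\alpha}$.
- If $z>1$ and $\alpha+r\ge2$, take $\delta=p^{1/\alpha}$.

This gives $L\ge c\Psi_\alpha^r(n,p)$, except when $z>1$ and $\alpha+r=2$. There it gives $L\ge c/p$, which suffices if $z<16$.

### 5.2 The critical case

Let $\alpha+r=2$, so $\alpha\in\{1,2\}$, and let $z\ge16$. We place the possible values of $\theta$ on a Cantor-type set, so that one law $P$ satisfies the margin condition at all of them. We then average over sign flips, as in Assouad's method.

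Put $J=\lfloor\log_{16}z\rfloor$ and $d_j=p^{1/\alpha}4^{-j}$. For $\omega\in\{\pm1\}^J$ and $1\le j\le J$, let
$$\theta_\omega=\sum_{i\le J}\omega_id_i,\qquad v_j(\omega)=\sum_{i<j}\omega_id_i .$$
There are $2^{j-1}$ nodes $v_j$ of level $j$, each addressed by $j-1$ signs. Let $\nu$ put mass $\kappa d_j^\alpha$ on each of them, where $\kappa=\min\{C/6,1-\bar p\}$. Then $m\le\kappa p\sum_{j\ge1}2^{j-1}4^{-j}=\kappa p/2$.

*The margin condition.* Fix $\omega$. Give a node of level $j$ the index $i$ if its address first differs from $\omega$ at position $i$. Give it the index $j$ if its address is a prefix of $\omega$.

Since $\sum_{l>i}d_l\le d_i/3$, a node of index $i$ is at distance at least $2d_i/3$ from $\theta_\omega$. The nodes of index $i$ have total mass at most $\sum_{j\ge i}2^{j-i}\kappa d_j^\alpha\le2\kappa d_i^\alpha$. Hence
$$\nu\{|x-\theta_\omega|\le u\}\le2\kappa\sum_{i:\,d_i\le3u/2}d_i^\alpha\le\tfrac83\kappa(3u/2)^\alpha\le Cu^\alpha .$$

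*The loss.* We show $L\ge cJ/p$, and may assume $L\le J/p$. For $J/2\le j\le J$ we then have
$$d_j^2L\le p^{2/\alpha-1}J4^{-J}\le1,\qquad T_j:=\lceil1/(pd_j^2)\rceil\le n .$$
Let $\omega^j$ be $\omega$ with its $j$th sign flipped. The values $\theta_\omega$ and $\theta_{\omega^j}$ differ by $2d_j$. The node $v_j(\omega)=v_j(\omega^j)$ lies between them, at distance at least $2d_j/3$ from each. By (7), for $t\le T_j$ the two error probabilities at this node sum to at least $\frac12e^{-8/\sigma^2}$.

In (1) under $\theta_\omega$, keep only the nodes $v_j(\omega)$ with $j\ge J/2$, and average over $\omega$. This gives
$$L\ge c\sum_{J/2\le j\le J}d_j^{\alpha+r}T_j\ge cJ/p\ge c\,p^{-1}\log(ez).$$

### 5.3 The case $\alpha=\infty$

Let $\nu$ be an atom of mass $(1-p)/2$ at 0, and take $\theta=\pm1/2$. Under $\theta=1/2$, every pull at $0$ or $-1$ costs at least $1/2$. So $\mathbb E_{1/2}N_t\le pt+2L$.

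With $T=\min\{n,\lceil1/p\rceil\}$, (6) and (1) give $L\ge cTe^{-L/\sigma^2}$. Hence $L\ge c\log(e+T)$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

In this section constants may also depend on $p$. Let $\zeta$ be standard normal, with distribution function $\Phi$. We will use
$$\sum_{t\ge1}\Phi(-|x|\sqrt{qt})\le\frac1{qx^2}\int_0^\infty\Phi(-\sqrt s)\,ds=\frac1{2qx^2}.\tag{9}$$

### 6.1 Upper bounds

The rank policy has essentially the loss of a myopic rule that is given $qt$ observations at time $t$ for free.

**Lemma 5.** Let $0<p\le1$. Uniformly over $\mathcal P(1,p)$,
$$L_n^r(\mathrm{rank})=\sum_{t\le n}\int|x|^r\Phi(-|x|\sqrt{qt})\,P(dx)+\begin{cases}O(1),&r=1,\\O(n^{0.48}),&r=0.\end{cases}$$

*Proof.* Let $\delta=p/(2\bar C)$ and $y_t=t^{-0.48}$. A bounded number of initial rounds contributes $O(1)$, so we take $t$ large. We compare $e_t(x)$ with $\Phi(-|x|\sqrt{qt})$ in three regions.

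*Region $|x|>\delta$.* By (5) and (9), both total contributions are $O(1)$.

*Region $y_t<|x|\le\delta$.* By Lemma 3 and the Gaussian tail bound, both probabilities are at most $Kw(qtx^2)\le K/(tx^2\log^3t)$. The margin condition gives
$$\int_{|x|>y_t}|x|^{-1}dP\le K\log t,\qquad\int_{|x|>y_t}x^{-2}dP\le K/y_t .$$
So round $t$ contributes $O(1/(t\log^2t))$ if $r=1$, and $O(t^{-0.52})$ if $r=0$.

*Region $|x|\le y_t$.* The count $N_{t-1}$ differs from $\#\{s<t:X_s\ge0\}$ by at most the number of mistakes. Theorem 1 therefore gives $\mathbb E|N_{t-1}-qt|\le K\sqrt t$. Since $|G(x)-q|\le\bar Cy_t$, we also have $\mathbb E|\rho_t(x)-qt|\le Kt^{0.52}$.

Let $k_0=\lceil qt\rceil$. Let $k_-$ and $k_+$ be the smallest and largest integers within $t^{2/3}$ of $qt$. The sequence $Z_k-Z_{k_+}$, for $k_-\le k\le k_+$, is a reverse martingale with largest second moment $1/k_--1/k_+\le Kt^{-4/3}$.

By the inequalities of Markov and Doob, outside an event of probability $Kt^{-0.1}$,
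$$|N_{t-1}-qt|\le t^{2/3},\qquad|\rho_t(x)-qt|\le t^{2/3},\qquad\max_{k_-\le k\le k_+}|Z_k-Z_{k_0}|\le t^{-0.6}.$$
When these hold, $\rho_t(x)/N_{t-1}\le1+Kt^{-1/3}$, so the bonus is at most $Kt^{-2/3}$. Then $a_t(x)=\mathbf 1\{x\ge Z_{k_0}\}$ unless $|x-Z_{k_0}|\le Kt^{-0.6}$. The density of $Z_{k_0}$ is at most $\sqrt t$, so this exception has probability at most $Kt^{-0.1}$.

Finally, $\Phi(-|x|\sqrt{k_0})$ and $\Phi(-|x|\sqrt{qt})$ differ by $O(1/t)$. Hence
$$|e_t(x)-\Phi(-|x|\sqrt{qt})|\le Kt^{-0.1}\qquad(|x|\le y_t).$$
The error from this region in round $t$ is at most $Kt^{-0.1}y_t^{1+r}$. This is $Kt^{-1.06}$ if $r=1$ and $Kt^{-0.58}$ if $r=0$. Summing over $t$ proves the lemma. ∎

For the regret, the covariates with $|x|\le n^{-1/2}$ contribute at most $\bar C$ to the sum in Lemma 5. For the others we use (9) and, for $n\ge x_0^{-2}$,
$$\int_{|x|>n^{-1/2}}\frac{dP}{|x|}\le\int_{n^{-1/2}}^\infty\frac{P\{|X|\le v\}}{v^2}\,dv\le C\log(x_0\sqrt n)+\frac1{x_0}.$$
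Hence $R_n\le\frac C{4p}\log n+O(1)$.

For the inferior sampling rate,
$$\int\Phi(-|x|\sqrt{qt})\,dP=\tfrac12\mathbb P\Big(|X|\le\frac{|\zeta|}{\sqrt{qt}}\Big)\le\frac{C\,\mathbb E|\zeta|}{2\sqrt{pt}}+e^{-x_0^2pt/2}.$$
Since $\mathbb E|\zeta|=\sqrt{2/\pi}$, summing gives $S_n\le C\sqrt{2n/(\pi p)}+O(n^{0.48})$.

Undoing the scaling replaces $C$ by $C\sigma$ and multiplies the regret by $\sigma$. This gives both upper bounds.

### 6.2 The lower bound for the regret

As in [1], we use the van Trees inequality [13]. For a regular model with Fisher information $I(\theta)$, and a smooth prior density $\lambda$ vanishing at the ends of its interval, it states that every estimator has Bayes squared error at least
$$\Big(\int I\lambda+\int\frac{\lambda'^2}{\lambda}\Big)^{-1}.$$
To obtain the sharp constant, we count only the pulls actually made and bound the extra pulls by the regret.

**Lemma 6.** Let $P$ have density at least $f_0>0$ on $\Theta=[\theta_0-h,\theta_0]$, and put $g=G(\theta_0-2h)$. For any policy, let $\bar R=\sup_{\theta\in\Theta}R_n$ and $B=\bar R/h+4\pi^2\sigma^2/h^2$. Then
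$$\bar R\ge\frac{f_0\sigma^2}{2g}\log\frac{gn}{1+B}.$$

*Proof.* Use the prior $\lambda(\theta)=(2/h)\sin^2(\pi(\theta_0-\theta)/h)$ on $\Theta$. It has $\int\lambda'^2/\lambda=4\pi^2/h^2$. Let $m_t\in\Theta$ be the posterior mean given the history before time $t$.

Since $P$ does not depend on $\theta$, the posterior expected reward of a pull at time $t$ is $X_t-m_t$. So no action has smaller Bayes regret in round $t$ than $\mathbf 1\{X_t\ge m_t\}$. That action errs when $X_t$ lies between $m_t$ and $\theta$. Its Bayes regret is therefore at least $\frac{f_0}2\mathbb E(m_t-\theta)^2$.

The likelihood of the history depends on $\theta$ only through
$$\exp\Big(-\frac1{2\sigma^2}\sum_{s<t}A_s(Y_s-X_s+\theta)^2\Big).$$
The score is a sum of martingale differences, so the Fisher information is $\mathbb E_\theta N_{t-1}/\sigma^2$. A pull below $\theta_0-2h$ costs at least $h$, so $\mathbb E_\theta N_{t-1}\le gt+\bar R/h$. The van Trees inequality gives $\mathbb E(m_t-\theta)^2\ge\sigma^2/(gt+B)$. Sum over $t\le n$ and compare the sum with an integral. ∎

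For small $h$, let $P_h$ have mass $p$ at $1$, density $C/2$ on $[-2h,0]$, and its remaining mass at $-1$. Then $(\theta,P_h)\in\mathcal P(1,p)$ for all $\theta\in[-h,0]$.

Apply Lemma 6 with $\theta_0=0$, $h=1/\log n$, $f_0=C/2$ and $g=p+Ch$. We may assume $\bar R\le\frac{C\sigma^2}{4p}\log n$, since otherwise there is nothing to prove. Then $B\le K\log^2n$, and
$$\bar R\ge\frac{C\sigma^2}{4(p+C/\log n)}(\log n-2\log\log n-K)=\frac{C\sigma^2}{4p}(\log n-2\log\log n)-O(1).$$

### 6.3 The lower bound for the inferior sampling rate

Now fix a small $h$, and use $P_h$ with the uniform prior on $[-h,0]$. Constants may depend on $h$. Let $\bar S$ be the Bayes value of $S_n$. We may assume $\bar S\le C\sigma\sqrt{2n/(\pi p)}$.

The posterior error probability in round $t$ is minimized by thresholding at the posterior median $\gamma_t\in[-h,0]$. Hence
$$\bar S\ge\frac C2\sum_{t\le n}\mathbb E|\gamma_t-\theta| .$$

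Let $k_t=\lceil(p+Ch)t\rceil$. The count $N_{t-1}$ is at most the number of mistakes plus $\#\{s<t:X_s\ge-h\}$. The latter count is binomial with success probability $p+Ch/2$. The inequalities of Markov and Chebyshev give $\mathbb P(N_{t-1}>k_t)\le K\sqrt n/t$. This is $o(1)$ uniformly for $n^{2/3}\le t\le n$.

Run the policy with access only to $\theta+\sigma\xi_1,\dots,\theta+\sigma\xi_{k_t}$. Output $\gamma_t$ if it requests no further observation before time $t$, and output 0 otherwise. This defines an estimator $\tilde\gamma_t$ based on $k_t$ i.i.d. normal observations and on randomness independent of $\theta$ and of those observations. It equals $\gamma_t$ with probability $1-o(1)$.

Given $k$ such observations, the posterior is the normal law centered at their mean, with variance $\sigma^2/k$, conditioned on $[-h,0]$. Its expected total variation distance from the unconditioned normal law tends to zero as $k\to\infty$. For any $\Lambda>0$, symmetry and unimodality show that $\mathbb E\min\{|\zeta-a|,\Lambda\}$ is smallest at $a=0$. Consequently, uniformly over these policies and over $n^{2/3}\le t\le n$,
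$$\mathbb E\min\Big\{\frac{\sqrt{k_t}}\sigma|\gamma_t-\theta|,\Lambda\Big\}\ge\mathbb E\min\{|\zeta|,\Lambda\}-o(1).$$
Summing over $t$ gives
$$\bar S\ge C\sigma\sqrt{\frac n{p+Ch}}\,\big(\mathbb E\min\{|\zeta|,\Lambda\}-o(1)\big).$$
Let $n\to\infty$, then $\Lambda\to\infty$ and $h\downarrow0$. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

**Part (a).** The instance belongs to a class with $\alpha=1$, so Lemma 5 applies. Covariates outside a neighborhood of $0$ contribute exponentially little. Substituting $s=x\sqrt{qt}$ and using dominated convergence,
$$t\int|x|\Phi(-|x|\sqrt{qt})\,dP\to\frac{2f(0)}q\int_0^\infty s\,\Phi(-s)\,ds=\frac{f(0)}{2q}.$$
This gives the limit of $R_n(\mathrm{rank})/\log n$.

For small $h$, all instances $(\theta',P)$ with $|\theta'-\theta|\le h$ belong to one class with
$$\alpha=1,\qquad x_0=h,\qquad C=h+2\sup_{|x-\theta|\le2h}f(x),\qquad p=G(\theta+h).$$
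The local upper bound follows from Section 6.1 on letting $h\downarrow0$.

The local lower bound is trivial if $f(\theta)=0$. Otherwise apply Lemma 6 with $\theta_0=\theta$ and $f_0=\inf_{[\theta-h,\theta]}f$. We may assume $\bar R=O(\log n)$, so $\log(1+B)=o(\log n)$ for fixed $h$. Letting $h\downarrow0$ gives the claim.

**Part (b), upper bound.** With $\theta=0$ and $\sigma=1$, we have $X\le-\Delta$ almost surely. Fix $0<\epsilon<\Delta$. Constants may depend on $P$ and $\epsilon$.

A pull by time $n$ with $N_{t-1}=k\ge1$ requires $Z_k\le-\epsilon$ or $\sqrt{2\ell(n)/k}\ge\Delta-\epsilon$. Thus
$$\mathbb EN_n\le1+\frac2{\epsilon^2}+\frac{2\ell(n)}{(\Delta-\epsilon)^2}.\tag{10}$$

We next show that almost all pulls occur near the top of the support. Define real numbers $m_k'>m_k>k$ by
$$b(k,m_k)=\Delta+2\epsilon,\qquad b(k,m_k')=\Delta+3\epsilon .$$
Since $\ell(y)\sim\log y$, we have $\log m_k\sim k(\Delta+2\epsilon)^2/2$ and $\log m_k'\sim k(\Delta+3\epsilon)^2/2$. So $m_k/m_k'\le Ke^{-ck}$.

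Let $g=G(-\Delta-\epsilon)>0$. Wait for $\lceil m_k\rceil$ values of $U_t$ in $(0,g/2]$, and then for $k+1$ further values in $(g/2,g]$. Call the finishing time $H_k$. Then $\mathbb EH_k\le Km_k$. Put
$$\Omega_k=\{H_k<m_k'\}\cap\{\sqrt j\,|Z_j|\le\epsilon\sqrt k\text{ for all }j\le k\}.$$
By Markov's inequality and a union bound, $\mathbb P(\Omega_k^c)\le Ke^{-ck}$.

For $1\le j\le k$ we have $b(j,m_k)\ge\sqrt{k/j}\,b(k,m_k)$. So on $\Omega_k$,
$$Z_j-b(j,m_k)\le-\sqrt{k/j}\,(\Delta+\epsilon)\le-\Delta-\epsilon .$$
Each covariate counted in the second stage is at least $-\Delta-\epsilon$ and has rank at least $m_k$. It is therefore pulled if at most $k$ pulls have been made before it.

Thus on $\Omega_k$, pull number $k+1$ occurs by time $H_k<m_k'$. Its rank is below $m_k'$, so its covariate is at least $Z_k-b(k,m_k')\ge-\Delta-4\epsilon$.

On $\Omega_k^c$, this pull costs at most $|Z_k|+\sqrt{2\ell(n)}$ if it occurs by time $n$. Summing over $k$ and using the Cauchy–Schwarz inequality,
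$$R_n\le\mathbb E|X|+(\Delta+4\epsilon)\,\mathbb EN_n+K\big(1+\sqrt{\ell(n)}\big).$$
Combining this with (10) and letting $\epsilon\downarrow0$ gives $\limsup R_n/\log n\le2/\Delta$.

**Part (b), lower bound.** Let $\bar x=\sup\operatorname{supp}P$. Choose $\theta'<\bar x$ with $R_n(\theta')\le n^{o(1)}$. Put $\eta=(\bar x-\theta')/2$, $g=G(\theta'+\eta)>0$ and $E=\{N_n\ge gn/2\}$. Since $\mathbb E_\theta N_n\le R_n(\theta)/\Delta$,
$$\mathbb P_\theta(E)\le\frac{2R_n(\theta)}{\Delta gn}.$$
On $E^c$, either fewer than $3gn/4$ covariates are at least $\theta'+\eta$, or at least $gn/4$ such covariates are not pulled. So
$$\mathbb P_{\theta'}(E^c)\le\frac{16}{gn}+\frac{4R_n(\theta')}{\eta gn}.$$
Along any subsequence on which $R_n(\theta)=O(\log n)$, both probabilities are at most $n^{-1+o(1)}$. Hence (6) gives
$$\liminf_n\frac{R_n(\theta)}{\log n}\ge\frac{2\sigma^2\Delta}{(\theta-\theta')^2}.$$
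Letting $\theta'\uparrow\bar x$ through admissible values gives the bound $2\sigma^2/\Delta$.

Finally, this lower bound applies to the rank policy. The monotone function $G$ is differentiable almost everywhere, so a margin condition with $\alpha=1$ holds at almost every $\theta'$. For such $\theta'<\bar x$ we have $G(\theta')>0$, and Theorem 1 gives $R_n(\theta')=O(\log n)$. For $\theta'>\bar x$ the same order was proved above. So $R_n(\mathrm{rank})/\log n\to2\sigma^2/\Delta$. ∎
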